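# Chirally cosmetic surgeries on genus one alternating knots, via Reidemeister torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ichihara, Ito and Saito classified the chirally cosmetic surgeries on alternating knots of genus one. We give a short proof of their theorem that uses no Floer homology and no Casson–Walker, Casson–Gordon or $SL(2,\mathbb C)$ Casson invariant. These are all replaced by one elementary argument with Reidemeister torsion.

## 1. Introduction

Let $S^3_K(r)$ denote $r$-surgery on a knot $K\subset S^3$, and let $\cong$ denote orientation-preserving homeomorphism. We reprove the main theorem of [IIS].

**Theorem 1** (Ichihara–Ito–Saito). *Let $K$ be an alternating knot of genus one. Suppose that $r\ne r'$ and $S^3_K(r)\cong -S^3_K(r')$. Then either*

1. *$K$ is amphicheiral and $r=-r'$, or*
2. *$K$ is the right- or left-handed trefoil and, for some $k\in\mathbb Z$,*
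$$\{r,r'\}=\pm\left\{\frac{18k+9}{3k+1},\ \frac{18k+9}{3k+2}\right\}.$$

The trefoil examples are due to Mathieu [Ma].

**Previous proofs.** The proof in [IIS] uses Stoimenow's list of these knots [S] and Ito's surgery formula for $\lambda_2$, the degree two part of the LMO invariant [I1]. That formula gives one linear equation on the slopes $p/q$ and $p/q'$, which leaves infinitely many candidate pairs. To exclude them, [IIS] uses the Casson–Walker and Casson–Gordon invariants together with results on positive knots. The knot $5_2$ also requires the $SL(2,\mathbb C)$ Casson invariant and Heegaard Floer homology. Amphicheiral knots are treated by the Ni–Wu theorem [NW], and the trefoil by Rong's classification [R].

Later work gives a second route, the simplest I know of in the literature. It combines $\lambda_2$ with the surgery formula for Heegaard Floer homology and the structure of the knot Floer complex of an alternating knot. See Varvarezos [V] and Ito [I2] for the positive knots, and [IIS2] for an obstruction covering those of signature zero.

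**What is new.** We replace both sets of obstructions by the following statement, whose proof uses only Reidemeister torsion and the linking form.

**Proposition 2.** *Let $K$ be any knot with Conway polynomial $1+az^2$, where $|a|\ge2$, and let $p\ge3$. Every homeomorphism $S^3_K(p/q)\to S^3_K(p/q')$ preserves the homology class of the meridian up to sign. If it reverses orientation, then $p$ divides $q+q'$.*

Ito's equation and a crude estimate give $|q+q'|\le p/3$. Together with Proposition 2, this settles every knot except the trefoil, where Seifert invariants finish the proof.

We retain Stoimenow's list, Ito's formula and a standard crossing change formula, all stated in Section 3. Both earlier routes need these too. Everything else used for Theorem 1 is classical, and no result proved in [IIS] is used. Proposition 2 also applies to non-alternating knots; Section 5 records a consequence.

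Torsion has long been applied to surgery problems. In particular, Kadokami [K] used it to exclude lens space surgeries on knots with quadratic Alexander polynomial other than the trefoil's. To my knowledge, Proposition 2 is new.

## 2. Proof of Proposition 2

Put $M=S^3_K(p/q)$ and $M'=S^3_K(p/q')$. Use the given homeomorphism to identify their first homology groups with one cyclic group $H$ of order $p$, written multiplicatively. Let $x,y\in H$ be the classes in $M$ of the meridian of $K$ and of the core of the filling torus. Both generate $H$, since $x$ does and $y^q=x^{\pm1}$. Define $x',y'$ in the same way for $M'$. The Alexander polynomial of $K$ is
$$\Delta(t)=1+a\,\delta(t),\qquad \delta(t)=t-2+t^{-1}.$$

**Step 1: the torsion identity.** Let $N=\sum_{h\in H}h$. The ring $R=\mathbb Q[H]/(N)$ is the product of the cyclotomic fields $\mathbb Q(\zeta_d)$ with $d\mid p$ and $d>1$. So $x-1$ and $y-1$ are units of $R$. The element $\Delta(x)$ is also a unit, since $\Delta(\zeta)=0$ at a root of unity would make $-1/a$ an algebraic integer.

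The Reidemeister torsion $\tau(M)\in R^\times/\pm H$ is therefore defined. It is invariant under homeomorphisms of either orientation, and is given by the classical formula
$$\tau(M)=\frac{\Delta(x)}{(x-1)(y-1)}$$
(see [T]). Indeed, the knot exterior contributes $\Delta(x)/(x-1)$ by Milnor's theorem [Mi]. The filling adds a 3-cell and a 2-cell, with boundary map $y-1$ between them, and so contributes $1/(y-1)$.

Thus $\tau(M)=\tau(M')$ says that, for some sign and some $g\in H$,
$$\Delta(x)A'=\Delta(x')A,\qquad A=\pm g(x-1)(y-1),\quad A'=(x'-1)(y'-1).\tag{1}$$
A priori this holds modulo $N$. But both sides have coefficient sum zero, so it holds in $\mathbb Z[H]$.

**Step 2: $A'=\pm A$.** We use the familiar fact that short lattice vectors cannot be congruent unless they agree up to sign. Give $\mathbb Z[H]$ the Euclidean norm $\|\sum n_hh\|^2=\sum n_h^2$, and consider the ideal
$$L=\Big\{\sum n_hh\ :\ \sum n_h=0,\ \ \prod h^{n_h}=1\Big\}.$$

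*Every nonzero element of $L$ has squared norm at least $4$.* The squared norm is even because $\sum n_h=0$. If it were $2$, the element would be $h-h'$ with $h\neq h'$, which is not in $L$.

*The elements $A,A'$ lie in $L$ and have squared norm at most $6$.* We have
$$(x-1)(y-1)=(1+xy)-(x+y)\in L,$$
and the two brackets on the right have disjoint supports. Each has squared norm $2$ or $4$. They cannot both have squared norm $4$, since $xy=1$ and $x=y$ would give $x^2=1$, whereas $p\ge3$. The same argument applies to $x',y'$.

The parallelogram law now gives
$$\|A-A'\|^2+\|A+A'\|^2\le24.\tag{2}$$
On the other hand, (1) gives
$$A-A'=a\big(\delta(x)A'-\delta(x')A\big)\in aL.$$
Suppose $A'\ne\pm A$. If $|a|\ge3$, the first term of (2) is at least $36$. If $|a|=2$, then $A-A'$ and $A+A'=(A-A')+2A'$ both lie in $2L$, so each term is at least $16$. Both cases contradict (2). Hence $A'=\varepsilon A$ with $\varepsilon=\pm1$.

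**Step 3: the meridian.** Cancel the unit $A$ of $R$ in (1). This gives $\Delta(x')-\varepsilon\Delta(x)=cN$ for some integer $c$. Summing coefficients gives $1-\varepsilon=cp$. Since $p\ge3$, we get $c=0$ and $\varepsilon=1$. Therefore $x'+x'^{-1}=x+x^{-1}$, that is, $x'=x^{\pm1}$.

Finally, the self-linking number of the meridian in $S^3_K(p/q)$ is $-q/p\in\mathbb Q/\mathbb Z$. An orientation-reversing homeomorphism negates the linking form, so in that case $q/p\equiv-q'/p \pmod 1$. ∎

## 3. The linear equation and an estimate

Let $a(K)$ be the coefficient of $z^2$ in the Conway polynomial. A knot of genus one has Conway polynomial $1+az^2$. In terms of the Jones polynomial $V_K$, put
$$v(K)=-\tfrac1{36}V_K'''(1)-\tfrac1{12}V_K''(1).$$
The unknot has $a=v=0$, and the right-handed trefoil has $a=v=1$. Mirroring fixes $a$ and negates $v$. We use three published facts.

**(A) Ito's formula** ([I1, Theorem 1.2], with the lens space value computed in §2 there). There is an invariant $\lambda_2$ of rational homology spheres such that $\lambda_2(-M)=\lambda_2(M)$, $\lambda_2(S^3)=0$ and, for every knot with Conway polynomial $1+az^2$,
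$$\lambda_2\big(S^3_K(p/q)\big)=\frac{a(7a-1)}8\,\frac{q^2}{p^2}-\frac v4\,\frac qp+\Big(\frac a{48}-\frac1{1152}\Big)\Big(1-\frac1{p^2}\Big).$$
This also holds for the slope $1/0$, where both sides vanish. Suppose $q\ne q'$ and the $p/q$- and $p/q'$-surgeries are homeomorphic. Subtracting the two values and dividing by $q-q'$ gives Ito's equation
$$a(7a-1)(q+q')=2vp.\tag{3}$$
Sign conventions for $v$ vary in the literature. Nothing below depends on the sign in (3).

**(B) Crossing changes** ([L, Proposition 7.2], [IW, §2]). Let the knots $K_+$ and $K_-$ differ at one crossing, which is positive in $K_+$. Suppose that its oriented smoothing consists of two unknotted components with linking number $\ell$. Then
$$a(K_+)-a(K_-)=\ell,\qquad 2v(K_+)-2v(K_-)=2a(K_-)+\ell+\ell^2.$$

**(C) Stoimenow's list** [S]. Up to mirror image, an alternating knot of genus one is one of the following.

- A double twist knot $D(m,\ell)$ with $m\ge1$ and $\ell\ne0$. It bounds a plumbing of two unknotted twisted annuli, whose boundary links have linking numbers $m$ and $\ell$.
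- A pretzel knot $P(b,c,d)$ with $b,c,d$ positive and odd. It bounds two discs joined by three bands with $b$, $c$ and $d$ positive crossings.

Both $D(1,1)$ and $P(1,1,1)$ are the right-handed trefoil.

**Lemma 3.** *An alternating knot of genus one satisfies*
$$a\ne0\qquad\text{and}\qquad |2v|\le|a|(|a|+1).$$
*If $v=0$, it is amphicheiral. If $v\ne0$ and $|a|=1$, it is a trefoil.*

*Proof.* The statement is invariant under mirroring, so we check the knots in (C).

The knot $D(m,\ell)$ is obtained from the unknot $D(0,\ell)$ by adding $m$ full twists to the first annulus. Each step is a crossing change as in (B), whose smoothing is the boundary of the second annulus. Hence
$$a=m\ell,\qquad 2v=\sum_{j=0}^{m-1}(2j\ell+\ell+\ell^2)=a(m+\ell).$$
The inequality follows from $|m+\ell|\le|m\ell|+1$. If $v=0$, the knot is $D(m,-m)$, which is isotopic to its mirror image $D(-m,m)$ by exchanging the annuli. If $v\ne0$ and $|a|=1$, it is $D(1,1)$.

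The knot $P(b,c,d)$ is obtained by adding full twists to the bands of $P(1,1,1)$, which has $a=1$ and $2v=a(a+1)$. Each step is a crossing change as in (B). Here $\ell\ge1$, since $2\ell$ is the number of crossings in the other two bands. The step increases $a$ by $\ell$ and $2v$ by $2a+\ell+\ell^2$, while it increases $a(a+1)$ by $2a\ell+\ell+\ell^2$. By induction $0<2v\le a(a+1)$, and $a\ge2$ except for $P(1,1,1)$. ∎

## 4. Proof of Theorem 1

Comparing first homology groups, write $r=p/q$ and $r'=p/q'$ in lowest terms with the same $p\ge0$. Since $r\ne r'$, we have $p>0$ and $q\ne q'$.

If $v=0$, then $K$ is amphicheiral by Lemma 3, and (3) gives $q+q'=0$. This is conclusion 1.

Suppose $v\ne0$. Since $|7a-1|\ge3(|a|+1)$, equation (3) and Lemma 3 give
$$0<|q+q'|\le p/3.$$
So $p\ge3$, and $p$ does not divide $q+q'$. Proposition 2 forces $|a|=1$, and $K$ is a trefoil by Lemma 3.

It remains to find the slopes. As in [Ma, R], we compare Seifert invariants. Mirroring negates slopes, so assume that $K$ is right-handed. Put
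$$M=S^3_K(p/q),\quad M'=S^3_K(p/q'),\quad n=|p-6q|,\quad n'=|p-6q'|.$$
By (3), $p$ is a multiple of $3$, and hence so are $n$ and $n'$. We use two classical facts.

- The trefoil exterior is Seifert fibred over the disc, with exceptional fibres of multiplicities $2$ and $3$. If $n\ne0$, the fibration extends over $M$, with the new core a fibre of multiplicity $n$. If $n=0$, then $M$ is reducible [Mo].
- An oriented Seifert manifold over $S^2$ with multiplicities $2,3,n$, where $n\ge3$, is irreducible. The unordered triple of Seifert invariants $\beta_i/\alpha_i\in\mathbb Q/\mathbb Z$ of its exceptional fibres depends only on the oriented manifold. Reversing the orientation negates the triple [JN, O].

Since $n$ and $n'$ are not both zero, irreducibility shows that neither is zero. The fibre of multiplicity $3$ in the knot exterior has the same invariant $\theta=\pm\frac13$ in $M$ and in $M'$. Because $M\cong-M'$, each triple also contains $-\theta\ne\theta$. So each manifold has a second fibre of multiplicity $3$, and $n=n'=3$.

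After exchanging $q$ and $q'$ if necessary, this says that $p=6q+3$ and $q'=q+1$. Both $q$ and $q'$ are prime to $p$, and hence to $3$. Therefore $q=3k+1$, $q'=3k+2$ and $p=18k+9$. This is conclusion 2. ∎

## 5. A consequence for non-alternating knots

This section is not needed for Theorem 1.

**Corollary 4.** *Let $K$ be any knot with Conway polynomial $1+az^2$, where $|a|\ge2$. If $r\ne r'$ and $S^3_K(r)\cong-S^3_K(r')$, then $r'=-r$ and $v(K)=0$.*

*Proof.* Write $r=p/q$ and $r'=p/q'$ as before. Then $q'\equiv-q\pmod p$, by Proposition 2 if $p\ge3$ and trivially if $p\le2$. So $S^3_U(p/q')\cong-S^3_U(p/q)$ for the unknot $U$. The Casson–Walker invariant satisfies [BL]
$$\lambda(-M)=-\lambda(M),\qquad \lambda(S^3_K(p/q))=\lambda(S^3_U(p/q))+aq/p.$$
Adding the formulas for $q$ and $q'$ gives $q+q'=0$. Then (3) gives $v=0$. ∎

For example, the positive $n$-twisted Whitehead double of a knot $J$ has $a=-n$ and $2v=n(n-1)-4a(J)$ [IW, §5]. It therefore has no chirally cosmetic surgeries when $|n|\ge2$ and $4a(J)\ne n(n-1)$. For $a(J)=0$, this was proved in [V] when $|n|\ge5$, and for some smaller $|n|$ under a further hypothesis on $J$.
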